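\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
In the game of zombies and survivors the pursuers start at random vertices and
approach the evader along random shortest paths. Bonato, Mitsche,
P\'erez-Gim\'enez and Pra\l at raised the problem of how many zombies are
needed on the $n\times n$ toroidal grid. The known bounds were
$n^{1/2-o(1)}$ and $O(n^2)$. We prove that the answer has order exactly
$n^{3/2}$.
\end{abstract}

\title{Zombies and a survivor on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The game of zombies and survivors is played on a finite connected graph $G$.
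First $k$ zombies are placed on the vertices, independently and uniformly at
random, and then the survivor picks a vertex. In each round every zombie moves
to a neighbour that is closer to the survivor, chosen uniformly and
independently among such neighbours. After this the survivor moves to a
neighbour or stays put. The zombies win if one of them ever lands on him. The
\emph{zombie number} $z(G)$ is the least $k$ for which they win with probability
at least $1/2$ against best play.

The game was introduced by Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l at
\cite{BMPP} as a random version of cops and robbers. A deterministic version is
due to Fitzpatrick, Howell, Messinger and Pike \cite{FHMP}. Cycles, hypercubes,
projective planes and square grids are treated in \cite{BMPP}, but the toroidal
grid $T_n=C_n\,\square\,C_n$ was left open. Three cops are enough there
\cite{NN}, whereas it is shown in \cite{BMPP} that
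$z(T_n)\ge \sqrt n/(\omega\log n)$ for every $\omega\to\infty$. Pra\l at
\cite{P} devoted a paper to the problem. He improved the trivial upper bound
$O(n^2\log n)$ to $O(n^2)$, and suggested that his approach might be made to
give $O(n^{3/2})$. As far as we know these are the best bounds to date.

Our aim is to prove that
\[
z(T_n)=\Theta(n^{3/2}).
\]
To see where the exponent comes from, let the survivor zigzag to the north-east.
A zombie that reaches his column, far to the north of him, follows that column
with an error of order $\sqrt n$. About $n$ starting vertices send a zombie of
this kind to meet him in any given row. So with $\lambda n^{3/2}$ zombies he runs
into about $\lambda$ of them in each round. The difficulty in the lower bound is
that this rate is a positive constant. One zombie is easily dodged, but a zombie
from the north and a zombie from the east can trap him between them. He must
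therefore keep the two kinds apart for ever.

Our use of a weighted count is in the spirit of the work of Bollob\'as, Kun and Leader \cite{BKL} on the
cop-number of random graphs. Their robber keeps a discounted count of the walks
by which the cops could reach him below a fixed level. Our survivor does something similar
with the walks by which zombies that he has not yet noticed could reach him. Their
cops are scattered at random, densely enough for a union bound over all the
options of the robber. A similar union bound gives our upper bound, once we know how likely
one zombie is to stop one walk. The reduction to a single zombie and a fixed walk
is, I believe, also the starting point of \cite{P}.

In Section 2 we describe the survivor's strategy, and count the ways in which a
zombie can catch a given walk. In Section 3 we place the zombies at random and
prove the two bounds. Section 4 contains some open questions.

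\section{Strategies}

Throughout, $n$ is large, and $c,C$ denote positive absolute constants that may
change from line to line. We need the following form of the ballot estimate.

\begin{lemma}\label{ballot}
Let $S$ be a simple random walk from $0$, and let $0=v_0<v_1<\dots<v_m=N$ be
integers with gaps at most $g$. Then for every integer $x\ge0$ we have
$\Prob(S_{v_i}\le x\text{ for all }i)\le C(x+\sqrt g)/\sqrt N$.
\end{lemma}

\begin{proof}
Let $A$ be the event in question, and let $T$ be the first $v_i$ with $S_{v_i}>x$.
Optional stopping gives
\[
\E[(x-S_N)1_A]=x+\E[(S_T-x)1_{A^c}].
\]
Let $F_i$ be the event that $T>v_{i-1}$ and $S$ hits $x+1$ in $(v_{i-1},v_i]$.
Given $F_i$, we have $T=v_i$ with probability at least $1/2$, and
$(S_{v_i}-x)^+$ has mean at most $1+\sqrt g$. Hence $\sum_i\Prob(F_i)\le2$, and
the right-hand side is at most $x+2+2\sqrt g$. Both $1_A$ and $(x-S_N)^+$ are
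decreasing functions of the steps. By Harris's inequality \cite{H} (two
decreasing functions of independent bits are non-negatively correlated), the
left-hand side is at least $\Prob(A)\,\E(-S_N)^+\ge c\sqrt N\,\Prob(A)$.
\end{proof}

The rounds are numbered $0,1,2,\dots$, and `at time $t$' means at the start of
round $t$. We lift the survivor's walk to $\Z^2$ and write $(x_t,y_t)$ for his
place at time $t$. The \emph{position} of a zombie is its displacement
$(a,b)\in(-n/2,n/2]^2$ from the survivor, and its distance is $R=|a|+|b|$. The
distance never increases from one time to the next. In particular, once $R<n/2$
the zombie behaves for ever as it would in the plane.

We give each zombie a fair \emph{coin} $\eps_t\in\{0,1\}$ for every round $t$. If
$a,b\ne0$ then it moves horizontally when $\eps_t=1$ and vertically when
$\eps_t=0$. On an axis its move is forced and the coin is ignored. The only
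exception is when $a$ or $b$ equals $n/2$. There the zombie has an extra option,
and it uses some further randomness, also fixed in advance.

\subsection{The survivor's strategy}

The survivor starts at the origin, and in every round he steps north or east. Put
$w_t=x_t-y_t$, and let $r_t=1$ if he steps east in round $t$ and $r_t=0$
otherwise. Set
\[
K=\lceil n^{1/100}\rceil,\quad \eta=K^{2/3},\quad D=1000K,\quad L=20D,\quad
\rho=\lambda n^{-1/2}.
\]
Here $\lambda$, and $\theta$ below, are small constants to be chosen later.

Call a zombie \emph{frontal} if $a,b>0$, \emph{northern} if $a\le0<b$,
\emph{eastern} if $b\le0<a$, and \emph{trailing} if $a,b\le0$. When $R<n/2$, a
northern or eastern zombie can only change by becoming trailing, and a trailing
zombie stays trailing and keeps its distance. A zombie is \emph{near} if it is not
trailing and $R\le3$. Everything that we say about northern zombies and steps to
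the north has a mirror image, with the coordinates exchanged and $w$ replaced by
$-w$.

Consider a zombie with $R<n/2$ that is northern from time $s$ to time $t$. Its
distance falls by $2$ at each step to the north and is otherwise unchanged, so
\begin{equation}\label{dist}
R_t=R_s-(t-s)+(w_t-w_s).
\end{equation}
Its \emph{offset} $o=-a$ satisfies
\begin{equation}\label{offset}
o_{t+1}=\max\{o_t-\eps_t,0\}+r_t .
\end{equation}
Let $o^s_t$, $t\ge s$, be the solution of \eqref{offset} with $o^s_s=0$. Every
non-negative solution that starts at or before time $s$ is at least $o^s_t$ at
time $t$. Call round $t$ a \emph{contact} if $o_t=0$ and $\eps_t=1$. The
\emph{depth} $e_t=2o_t-w_t-K$ satisfies
\begin{equation}\label{depth}
e_{t+1}-e_t=(1-2\eps_t)+2\cdot 1[\text{round $t$ is a contact}].
\end{equation}
So the depth is a simple random walk with upward pushes. It is non-negative
whenever $w_t=-K$.

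Now we define the weights. Regarding the survivor's walk as fixed and the coins as
random, put
\[
m_t(j)=\rho\sum_{s=0}^t\Big(1-\frac1n\Big)^{t-s}\Prob(o^s_t=j),\qquad
h_t=m_t(0)+\frac{m_t(1)}2 .
\]
These numbers depend only on his own past steps. A step to the north in round $t$
is \emph{risky} if $h_t>\theta$. It is \emph{blocked} if, after the zombies have
moved, some zombie with $b\ge1$ is within distance $2$. Such a zombie was near at
time $t$, and was frontal or northern. Risky and blocked steps to the east are
defined by symmetry. A step is \emph{forbidden} if it is risky or blocked.

A finite or infinite walk is \emph{regular} if it goes only north and east, takes
no risky step, satisfies $|w_t|\le K$, and has both $w=-K$ and $w=K$ at some time
in every interval $[t-3D,t]$ with $t\ge3D$.

\begin{lemma}\label{weights}
There is an absolute constant $C_1$ such that every regular walk has the following
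properties.
\begin{enumerate}
\item[(i)] $h_t\le3\theta$ and $m_t(j)\le3\theta$ for all $t$ and $j$.
\item[(ii)] If $w_t>-0.9K$ then $h_t\le\theta$.
\item[(iii)] $\sum_{t\in I}m_t(0)\le C_1\lambda K$ for every interval $I$ of at
most $4K$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat m_t(-1)=0$, $\hat m_t(0)=h_t$, and $\hat m_t(j)=(m_t(j)+m_t(j+1))/2$ for
$j\ge1$. By \eqref{offset},
\begin{equation}\label{rec}
m_{t+1}(j)=(1-1/n)\,\hat m_t(j-r_t)+\rho\,1[j=0].
\end{equation}
The walk steps north only when $h_t\le\theta$, so $m_t(0)\le\theta+\rho$ always.
By induction all the $m_t(j)$ and $\hat m_t(j)$ are at most $2(\theta+\rho)$,
which gives (i).

The terms with $s\ge t-3D$ contribute $O(\rho K)=o(1)$ to $h_t$. If $s<t-3D$ then
the depth of $o^s$ was non-negative at some time in $[t-3D,t]$. If $w_t>-0.9K$ and
$o^s_t\le1$ then $e_t\le2-K/10$. By \eqref{depth} and Chernoff's bound this has
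probability at most $e^{-cK}$. These terms therefore contribute at most
$\rho ne^{-cK}=o(1)$, and (ii) follows.

For (iii), let $I=[t_1,t_2]$. The terms with $s\ge t_1-10D$ contribute
$O(\rho K^2)\le\lambda K$. Fix $s<t_1-10D$, and let $J$ be the number of contacts
of $o^s$ in $I$. Then $\sum_{t\in I}\Prob(o^s_t=0)=2\E J$. Write
$S_t=\sum_{i<t}(1-2\eps_i)$, and let $u$ be the last time up to $t_1$ with
$w_u=-K$. By \eqref{depth},
\[
e_u\ge M:=\max\{S_u-S_{u'}: s\le u'\le u,\ w_{u'}=-K\}.
\]
The times $u'$ have gaps at most $3D+1$ and span at least $(t_1-s)/3$ rounds. So
Lemma~\ref{ballot} gives $\Prob(M\le x)\le C(x+\sqrt K)/\sqrt{t_1-s}$.

Let $Y=\max_{u\le v\le t_2+1}(S_u-S_v)$. This is independent of $M$, and
$\E Y^2=O(K)$. Since $w\ge-K$, the depth is at most $1$ just after a contact.
Applying this to the last contact in $I$, we get $2J\le(1+Y-M)^+$. Hence
\[
2\E J\le\frac{C\,\E\big[(1+Y)(1+Y+\sqrt K)\big]}{\sqrt{t_1-s}}
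\le\frac{CK}{\sqrt{t_1-s}}.
\]
Summing over $s$ with weights at most $\rho(1-1/n)^{t_1-s}$ gives at most
$C\rho\sqrt n\,K=C\lambda K$.
\end{proof}

We can now give the strategy. In each round the survivor has a \emph{preferred}
step. He takes it unless it is forbidden, in which case he takes the other step. A
zombie is \emph{watched} from the first time at which it is frontal and within
distance $L$.

Time is divided into \emph{epochs}, the first starting at time $0$. Each epoch
starts at a time $\tau$ with $w_\tau=0$. At this time he lists, for each watched
zombie that is not trailing, some \emph{critical times} and some functions of a
variable $u$:
\begin{itemize}
\item for a frontal zombie at $(a,b)$, the times $\tau+a$ and $\tau+b$, and the
functions $\alpha(u)=b+u/2$ and $\beta(u)=a-u/2$;
\item for a northern zombie, the time $\tau+R$ and the function $\alpha(u)=R+u$;
\item for an eastern zombie, the time $\tau+R$ and the function $\beta(u)=R-u$.
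\end{itemize}
He chooses an integer $u$ with $|u|\le K/2$ such that $|\alpha(u)-\beta(u)|>20\eta$
for every $\alpha$ and every $\beta$ on the list. He also chooses a time
$\sigma\in[\tau+D,\tau+2D]$ such that $[\sigma-2K,\sigma+12K]$ contains no
critical time.

Until time $\sigma$ he \emph{cruises}: he prefers east if $w<u$, and north
otherwise. Then he makes a \emph{sweep}, which has three parts. He prefers north
until $w=-K$, then east until $w=K$, and then north until $w=0$. We call the first
two parts \emph{pushes}. The next epoch starts when the sweep ends.

The following four events are called \emph{accidents}.
\begin{enumerate}
\item[(A1)] Some zombie starts within distance $L$.
\item[(A2)] Five zombies become watched within $2L+1$ consecutive rounds.
\item[(A3)] For some zombie, $|\sum_{t\in I}(1-2\eps_t)|>\eta$ for an interval $I$
among the $2L$ rounds that start when it first comes within distance $L$.
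\item[(A4)] The preferred step is blocked more than $K/100$ times in the first $3K$
rounds of some push.
\end{enumerate}

\begin{theorem}\label{strategy}
Suppose that $\lambda\le\theta/(160C_1)$. Until the first accident the strategy is
well defined, the survivor's walk is regular, and he is not caught.
\end{theorem}

\begin{proof}
If every zombie has $R\ge2$ at time $t$, and he takes a step that is not blocked,
then the same holds at time $t+1$. So it is enough to show that $u$ and $\sigma$
exist, that the two steps are never both forbidden, that $|w|\le K$, and that each
sweep lasts at most $5K$ rounds. We use induction on time. Thus we assume that
these statements have held so far and that there has been no accident.

A zombie within distance $L$ becomes trailing in fewer than $2L$ rounds, since
until then one of the two directions always reduces its distance by $2$. Hence the
list involves at most four zombies. Each of the at most $16$ functions
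$\alpha-\beta$ has slope at least $1$, so it excludes at most $40\eta+1$ values of
$u$. Each of the at most $8$ critical times excludes at most $14K+1$ values of
$\sigma$. So $u$ and $\sigma$ exist.

\medskip
{\bf Claim 1:} If no watched zombie is near, then north can be forbidden only when
$w\le-0.9K$, and east only when $w\ge0.9K$.
\medskip

For risky steps this is Lemma~\ref{weights}(ii). A near frontal zombie is watched.
An unwatched near northern zombie has been northern ever since it came within
distance $L$, which was at least $(L-4)/2>9D$ rounds ago. Its depth was therefore
non-negative at some time in the last $3D$ rounds. By \eqref{depth}, and since (A3)
has not occurred, its depth is now at least $-\eta$. Its offset is at most $2$, so
$w\le-K+\eta+4$. This proves the claim.

\medskip
Next we locate the times at which a zombie on the list can be near. In the next
three formulae we measure time from $\tau$. A zombie that is frontal at $(a,b)$ at
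time $0$ has
\begin{equation}\label{front}
a_t=a-t-\frac{w_t}2\pm\frac\eta2,\qquad b_t=b-t+\frac{w_t}2\pm\frac\eta2
\end{equation}
up to and including the first time $t_1$ at which it is not frontal. If it then
becomes northern, its offset at time $t_1$ is at most $1$. By \eqref{dist} it can
be near and northern at time $t$ only if
\begin{equation}\label{later}
t=b+w_t-\frac{w_{t_1}}2\pm\eta .
\end{equation}
A zombie that is northern at distance $R$ at time $0$ can be near only if
\begin{equation}\label{already}
t=R+w_t\pm3 .
\end{equation}
From these formulae and their mirror images, a listed zombie can be near, or cease
to be frontal, only within $2K$ of a critical time. So neither happens during
$[\sigma,\sigma+10K]$. A zombie that becomes watched after time $\tau$ cannot be
near before time $\tau+9D$. That is after time $\sigma+10K$, and after the end of
the next epoch.

\medskip
{\bf Claim 2:} In a sweep the two steps are never both forbidden, $|w|\le K$, and
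the sweep lasts at most $5K$ rounds.
\medskip

No watched zombie is near during $[\sigma,\sigma+10K]$, so Claim 1 gives the first
two assertions. It also shows that the third part of the sweep takes exactly $K$
rounds.

Consider the first $3K$ rounds of the push to the north, and split the steps to
the east into maximal runs. After a step to the east, \eqref{rec} gives
$h_{t+1}=\rho+(1-1/n)h_t/2$. Since $h_t\le3\theta$, north can be risky only in the
first two rounds of a run. In the other rounds of the run it is blocked.

Suppose that north is never blocked during a run, and that the run is not the last
one. Then $h_t>\theta$ in its final round $t$, and he steps north in round $t+1$.
So $m_{t+2}(0)>\theta/4$. By Lemma~\ref{weights}(iii) there are at most
$4C_1\lambda K/\theta$ such runs. As (A4) has not occurred, the number of steps to
the east is at most
\[
\frac{3K}{100}+\frac{8C_1\lambda K}{\theta}+2\le\frac K{10}.
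\]
The same holds for the other push. By Claim 3 the sweep starts with
$|w|\le K/2+5\eta$. So the two pushes take at most $1.8K$ and $2.2K$ rounds, and
the claim follows.

\medskip
{\bf Claim 3:} In a cruise the two steps are never both forbidden. The survivor
reaches $w=u$ within $K/2$ rounds, and after that $|w-u|\le5\eta$.
\medskip

In the first cruise no watched zombie is ever near. In a later cruise, a watched
zombie can be near only if it was on the previous list. There are at most four of
these. By the previous choice of $\sigma$, none of them is near or ceases to be
frontal in the first $5K$ rounds of the present epoch. So by Claim 1 he goes
straight to $w=u$.

Suppose that $|w-u|\le5\eta$ has held since then, and again measure time from
$\tau$. By \eqref{front}, \eqref{later} and \eqref{already}, a listed zombie can be
near and northern at time $t$ only if $|t-\alpha(u)|\le10\eta$ for its own function
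$\alpha$. It can be near and eastern only if $|t-\beta(u)|\le10\eta$, and near and
frontal only if both inequalities hold. By the choice of $u$, no frontal zombie is
near, and watched northern and eastern zombies are never near together. Unwatched
zombies are not near and no step is risky, by the proof of Claim 1. Hence one of
the two steps is allowed.

Finally, a near northern zombie is trailing after it has had three coins equal to
$0$. As (A3) has not occurred, this takes at most $\eta+6$ rounds. The same holds
for eastern zombies. So the preferred step is forbidden at most $4(\eta+6)$ times
in the whole cruise, and $|w-u|\le1+4(\eta+6)\le5\eta$. This proves the claim and
the theorem.
\end{proof}

\subsection{The zombies' chances}

Now let the survivor follow an arbitrary fixed walk for $T=\lfloor n/10\rfloor$
steps, with pauses allowed. We put one zombie on every vertex, give all of them the
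same coins $\eps_0,\dots,\eps_T$, and count how many of them catch the walk. For
$0\le s<T$ let $A_s=\eps_{s+1}+\dots+\eps_T$. Let $X_s$ be the number of horizontal
steps of the survivor between times $s$ and $T$.

\begin{lemma}\label{count}
The number of starting vertices from which the zombie catches the walk by round $T$
is at least each of
\[
2\sum_{s<T}\eps_s(A_s-X_s)^+\qquad\text{and}\qquad
2\sum_{s<T}(1-\eps_s)(X_s-A_s)^+ .
\]
\end{lemma}

\begin{proof}
All the zombies used below start within distance $2T+1<n/2$, so we may work in the
plane. Consider the one-dimensional chase
\[
\xi_{t+1}=\xi_t-\eps_t\operatorname{sgn}\xi_t-(x_{t+1}-x_t),\qquad \xi_0\in\Z,
\]
and let $M_t$ be the number of values of $\xi_0$ for which $\xi_t=0$.

First we show that at least $\sum_{t\le T}M_t$ zombies catch the walk. Given
$\xi_0$ and $t$ with $\xi_t=0$, we construct the path of a zombie backwards in
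time, with first coordinate $\xi_i$ at each time $i\le t$. At time $t$ put it at
$(0,1)$ or $(0,-1)$, choosing a vertex that the survivor did not occupy at time
$t-1$.

Suppose that its place at time $i+1$ has been chosen. Let $q=(q_1,q_2)$ be this
place relative to the survivor's place at time $i$. Then $q\ne0$: for $i=t-1$ this
is by our choice, and for smaller $i$ it is because the distance at time $i+1$ is at
least $2$. If $\eps_i=1$ and $\xi_i\ne0$, let the position at time $i$ be
$(\xi_i,q_2)$. Otherwise $q_1=\xi_i$, and we take the position $(\xi_i,b)$, where
$b$ is adjacent to $q_2$ and $|b|=|q_2|+1$. In either case the distance at time $i$
is at least $2$, and a zombie in that position does move to $q$. So we obtain a
zombie that starts with first coordinate $\xi_0$ and first catches the walk in
round $t$. Different pairs $(\xi_0,t)$ give different zombies.

Now we estimate $\sum_t M_t$. Under the map $\xi\mapsto\xi-\operatorname{sgn}\xi$
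the point $0$ has three preimages and every other integer has one. So if we start
the chase with one particle at each integer, then each round $s$ with $\eps_s=1$
leaves one particle everywhere and creates two extra particles at $0$. Follow one
of these extra particles. In each later round with $\eps=1$, either it is at $0$ or
its distance from $0$ drops by one. This distance rises at most $X_s$ times. So the
particle is at $0$ at no fewer than $A_s-X_s$ of the times $s+1,\dots,T$. This
gives the first bound.

For the second, exchange the coordinates. Then $A_s$ is replaced by $T-s-A_s$, and
$X_s$ by a number that is at most $T-s-X_s$.
\end{proof}

\begin{cor}\label{one}
A zombie with a uniformly random starting vertex catches any fixed walk by round
$T$ with probability at least $cn^{-1/2}$.
\end{cor}

\begin{proof}
The variable $A_s$ is binomial and independent of $\eps_s$, and $X_s$ is not
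random. Hence $\E|A_s-X_s|\ge c\sqrt{T-s}$. Averaging the two bounds of
Lemma~\ref{count}, the expected number of successful starting vertices is at least
$\frac12\sum_{s<T}\E|A_s-X_s|\ge cn^{3/2}$. There are $n^2$ vertices in all.
\end{proof}

\section{Random zombies}

For the lower bound we put a Poisson number of zombies, with mean $\rho$, on each
vertex independently. We have to show that accidents are unlikely. In the next two
lemmas the survivor follows a fixed regular walk, and a zombie that catches the
walk is simply removed.

A zombie \emph{touches} when it is first on an axis ($a=0$ or $b=0$), whether at
the start, after its own move or after the survivor's. Until then it is
\emph{fresh}.

\begin{lemma}\label{fresh}
Along a regular walk the following hold.
\begin{enumerate}
\item[(i)] At any time $t\ge1$ and in any position, the expected number of zombies
that were fresh at time $t-1$ is at most $\rho$.
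\item[(ii)] For any position on an axis, the expected number of zombies that ever
touch there is at most $\rho n$.
\item[(iii)] Every frontal zombie is fresh.
\end{enumerate}
\end{lemma}

\begin{proof}
A zombie off the axes makes each of its moves with probability at most $1/2$. Each
position can be entered from at most two positions off the axes. The survivor's
step only translates the positions. So (i) follows by induction on $t$.

For (ii), take a position $(0,b_0)$. Start one particle at each point of $\Z_n$. In
round $t$ a particle steps towards $0$ with probability $1/2$, except that from
$n/2$ it steps each way with probability $1/3$. It is then shifted by $-r_t$. It
dies as soon as it is at $0$. A fresh zombie makes a given horizontal move with at
most the probability that the particle with the same first coordinate makes it. It
makes a given vertical move with at most the probability that this particle stays
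still. Moreover a position off the axes can be entered from at most one position
vertically. By induction, at every stage the expected number of fresh zombies at
$(a,b)$ is at most $\rho$ times the expected number of living particles at $a$. So
the expected number of touches at $(0,b_0)$ is at most $\rho$ times the expected
number of deaths, which is at most $\rho n$.

For (iii), note that after a touch we have $R\le n/2+1$. A coordinate can change
from non-positive to positive only when the survivor's step wraps it round the
torus. Suppose that a zombie that has touched becomes frontal, say because $a$
wraps. Then $a\ge(n-1)/2$ and $b=1$. In the preceding $n/10$ rounds it had
$|a|>n/4$ and $0<b<n/4$, so its touch came earlier. These rounds contain at least
$n/20-K-1$ steps to the north, and each of them reduced $R$ by $2$. This contradicts
$a\ge(n-1)/2$.
\end{proof}

\begin{lemma}\label{near}
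Along a regular walk, the expected number of near northern zombies at any time $t$
is at most $1200\,\theta$. The same holds for eastern zombies.
\end{lemma}

\begin{proof}
Put $p_s=\Prob(o^s_t\le2)$, which is non-decreasing in $s$. Since
$(1-1/n)^{0.6n}\ge1/2$, Lemma~\ref{weights}(i) gives
\[
\Sigma:=\rho\sum_{\max\{0,\,t-0.6n\}\le s\le t}p_s
\le2\big(m_t(0)+m_t(1)+m_t(2)\big)\le18\theta .
\]
There are six near northern positions, so fresh zombies contribute at most
$6\rho\le6\theta$.

Next take a near northern zombie that touched at distance less than $n/2-1$. Let
$s$ be the first time at which it is not fresh. From then on $R<n/2$, so it is
northern throughout $[s,t]$. Its offset at time $s$ is $0$ or $1$. By \eqref{dist},
this leaves at most six possible positions at time $s$, and $t-s\le n/2+2K$. By
Lemma~\ref{fresh}(i), the expected number of zombies that are in one of these
positions and have just ceased to be fresh is at most $6\rho$. Each of them is near
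and northern at time $t$ with probability at most $p_s$. So these zombies contribute
at most $6\Sigma$.

At most six positions on the axes have distance at least $n/2-1$. By
Lemma~\ref{fresh}(ii), the expected number of zombies that ever touch in them is at
most $6\rho n$. Suppose that one of these is near and northern at time $t$, and put
$s_0=t-\lfloor n/10\rfloor$. Then $s_0>0$, and at time $s_0$ the zombie has $R<n/4$
and has already touched. By Lemma~\ref{fresh}(iii) it is northern throughout
$[s_0,t]$. So these zombies contribute at most $6\rho n\,p_{s_0}\le60\Sigma$. The
total is at most $6\theta+66\Sigma\le1200\,\theta$.
\end{proof}

\begin{theorem}\label{lower}
There is a constant $c_0>0$ such that against $k\le c_0n^{3/2}$ zombies the survivor
wins on $T_n$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Take $\theta=10^{-7}$, $\lambda=\theta/(160C_1)$ and $c_0=\lambda/2$. The number of
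zombies in the Poisson model has mean $\mu=\lambda n^{3/2}$, so it is at least $k$
with probability $1-o(1)$. The survivor is free to imagine extra zombies. Hence it
is enough to show that in the Poisson model the probability of an accident is
$o(1)$. We stop the game at the first accident, so that by Theorem~\ref{strategy}
his walk is regular.

Say that a zombie is \emph{noticed} from the first time at which it is watched or
within distance $3$. The strategy uses only the noticed zombies. Regard a zombie as
a starting vertex together with all its random choices, so that the zombies form a
Poisson process. Fix a history of the noticed zombies up to some round. This history
determines the survivor's walk. Whether it occurs depends only on the restriction of
the process to those zombies that would by then have been noticed along this walk.
The rest of the process is independent of this restriction. Therefore, given the
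history, the number of newly noticed zombies in any set of positions is Poisson, with
mean at most the expected number of zombies there for the fixed walk. The future
coins of the noticed zombies are independent of the history. So we may apply
Lemmas~\ref{fresh} and~\ref{near} in each round.

The probability of (A1) is $O(\rho L^2)=o(1)$.

After time $0$, a zombie becomes watched in one of fewer than $2L$ frontal positions,
those with $R\in\{L-1,L\}$. By Lemma~\ref{fresh}(i) and (iii), the number that do so
in one round is conditionally Poisson with mean at most $2\rho L$. The expected
number of zombies that are ever watched is at most $\mu$. So the expected number of
$5$-tuples as in (A2) is at most $\mu(C\rho L^2)^4=O(n^{-1/2}L^8)=o(1)$.

The coins that a zombie uses after it first comes within distance $L$ are independent
of the play up to that time. By Chernoff's bound, the probability of (A3) is at most
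$C\mu L^2e^{-c\eta^2/L}=o(1)$.

Finally consider a push, say to the north. By the proof of Theorem~\ref{strategy}, no
northern zombie is near when it begins, and the only zombies that block are unwatched
northern ones. By Lemma~\ref{near}, the number of these that become near in a given
round is conditionally Poisson with mean at most $1200\,\theta$. Each of them blocks
at most until its third coin equal to $0$. This waiting time has mean $6$ and an
exponential tail. So the number of blocked steps in the first $3K$ rounds is dominated
by a compound Poisson variable with mean
\[
3K\cdot1200\,\theta\cdot6<K/200 .
\]
By Chernoff's bound it exceeds $K/100$ with probability at most $e^{-cK}$.

There are infinitely many pushes, but we need only consider those in which some
zombie becomes near. Their expected number is at most $\mu$. Condition on the first
round of such a push in which this happens. A Poisson variable conditioned to be
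positive is dominated by one plus the same variable, so the bound $e^{-cK}$ still
holds. Hence the probability of (A4) is at most $\mu e^{-cK}=o(1)$.
\end{proof}

We turn to the upper bound.

\begin{theorem}\label{upper}
There is a constant $C_0$ such that $k\ge C_0n^{3/2}$ zombies catch the survivor on
$T_n$ by round $n/10$ with probability at least $1-e^{-n}$. This holds even if he
knows all their random choices in advance.
\end{theorem}

\begin{proof}
Fix the starting vertices and all the random choices of the zombies before the game
begins. There are $n^25^T$ walks with $T=\lfloor n/10\rfloor$ steps. Against a fixed
walk the zombies are independent. So by Corollary~\ref{one}, the probability that
some walk escapes all of them is at most
\[
n^2\,5^T\big(1-cn^{-1/2}\big)^k\le n^2\,5^Te^{-cC_0n}.
\]
This is at most $e^{-n}$ if $C_0$ is large enough.
\end{proof}

Theorems~\ref{lower} and~\ref{upper} together give our main result.

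\begin{cor}
For all large $n$ we have $c_0n^{3/2}\le z(T_n)\le\lceil C_0n^{3/2}\rceil$.
\end{cor}

\section{Open questions}

Our two constants are far apart, and we have not tried to improve them.

{\bf Question 1.} Does $z(T_n)/n^{3/2}$ converge? Is the threshold sharp?

By Theorem~\ref{upper}, a survivor who can see the future changes the threshold by at
most a constant factor.

{\bf Question 2.} Does he change the leading constant?

Our strategy depends on the fact that the diagonal is a critical direction. Along it
the survivor's speed in each coordinate is $1/2$, which is exactly the average speed
of a zombie in that coordinate.

{\bf Question 3.} What is the zombie number of a torus cut from the triangular or the
hexagonal lattice?

\begin{thebibliography}{9}

\bibitem{BKL} B. Bollob\'as, G. Kun and I. Leader, Cops and robbers in a random
graph, \emph{J. Combin. Theory Ser. B} 103 (2013), 226--236.

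\bibitem{BMPP} A. Bonato, D. Mitsche, X. P\'erez-Gim\'enez and P. Pra\l at, A
probabilistic version of the game of Zombies and Survivors on graphs,
\emph{Theoret. Comput. Sci.} 655 (2016), 2--14; arXiv:1503.08810.

\bibitem{FHMP} S. L. Fitzpatrick, J. Howell, M. E. Messinger and D. A. Pike, A
deterministic version of the game of zombies and survivors on graphs,
\emph{Discrete Appl. Math.} 213 (2016), 1--12.

\bibitem{H} T. E. Harris, A lower bound for the critical probability in a certain
percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{NN} S. Neufeld and R. Nowakowski, A game of cops and robbers played on
products of graphs, \emph{Discrete Math.} 186 (1998), 253--268.

\bibitem{P} P. Pra\l at, How many zombies are needed to catch the survivor on
toroidal grids?, \emph{Theoret. Comput. Sci.} 794 (2019), 3--11; arXiv:1703.09616.

\end{thebibliography}

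\end{document}
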